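\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of entropy rigidity]{A short proof of entropy rigidity for finite volume strictly convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bray and Constantine's entropy rigidity theorem for strictly convex projective manifolds of finite volume and dimension at least three. In the cusps we add to the barycenter functional a small multiple of the exponential of a Busemann function. Properness of the resulting natural map can be read off from its defining equation, and the usual estimate still controls its Jacobian.
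\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following theorem of Bray and Constantine \cite{BC}. The closed case, due to Adeboye, Bray and Constantine \cite{ABC}, is covered by the same argument.

\begin{theorem}\label{thm:main}
Let $Y$ be a manifold of dimension $n\geq 3$ carrying both a finite volume strictly convex projective structure, with Hilbert metric $F_\Omega$, and a complete hyperbolic metric $g_0$. Let $N_\Omega\geq 1$ be the eccentricity factor of $F_\Omega$ relative to the Blaschke metric. Then
\[
 N_\Omega\, h(F_\Omega)^n \Vol(Y,F_\Omega)\geq h(g_0)^n\Vol(Y,g_0),
\]
with equality exactly when $(Y,F_\Omega)$ and $(Y,g_0)$ are isometric.
\end{theorem}

The letter $h$ stands for the volume growth entropy of the universal cover, so $h(g_0)=n-1$. The constant $N_\Omega$ is the one used in \cite{BC}; see Definition \ref{def:N}. As in that paper, a volume bound follows.

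\begin{corollary}\label{cor:volume}
Under the same hypotheses, $\Vol(Y,F_\Omega)\geq \mathcal D\Vol(Y,g_0)$, where $\mathcal D>0$ depends only on $n$.
\end{corollary}

\subsection{Background}

The barycenter method of Besson, Courtois and Gallot \cite{BCG1} compares two volumes by means of a \emph{natural map} with small Jacobian. Boland and Newberger \cite{BN} adapted it to Finsler metrics and introduced the eccentricity factor. On a closed manifold the natural map is onto because of its homotopy class. When there are cusps this reasoning fails, and repairing it is the main difficulty.

Two kinds of repair have been used. Boland, Connell and Souto \cite{BCS} prove that the natural map is proper by studying the measures which define it; see also \cite{FK}. This is the route of \cite{BC}. There it requires nonatomic Patterson--Sullivan measures, an equivariant homeomorphism between the boundaries, osculating ellipsoids at parabolic points, and concentration estimates for two families of measures. Storm \cite{Storm}, who treats general finite volume Riemannian metrics, instead applies Stokes' theorem to a calibrating form, and controls the boundary terms along an exhaustion by domains with small boundary.

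We change the map. In a cusp with Busemann function $B$, we add a multiple of $e^B$ to the function being minimized. The original function has bounded gradient, so the minimum is forced deep into the cusp wherever the multiple is large. In the Jacobian estimate the new term counts as just one more atom of the measure. None of the tools listed in the previous paragraph is needed, nor is any earlier entropy rigidity theorem.

We have not seen this perturbation elsewhere. The nearest idea we know is Storm's use of maps that are pushed or coned off into the cusps \cite{Storm}. Several other ingredients are borrowed. Orbit sums with exponent above the entropy appear in \cite{BCG2}, and barycenters of measures in the interior of hyperbolic space in \cite{Sambusetti,Song}. The potential $\log\cosh d$ is classical; see for instance \cite{Elezi}. Lemma \ref{lem:det} is the linear algebra of \cite{BCG1}, and Lemma \ref{lem:ellipsoid} is also known \cite{Kay}. We prove both for completeness.

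\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:lemmas} contains two lemmas needed only for the equality case. We construct the perturbed natural map and bound its Jacobian in Section \ref{sec:map}, and show that it is proper and onto in Section \ref{sec:proper}. Theorem \ref{thm:main} and its corollary are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Write $Y_\Omega=\Omega/\Gamma$ and $Y_0=\mathbb H^n/\Gamma$ for the two structures. Let $f\colon Y_\Omega\to Y_0$ be the identifying homeomorphism and $\tilde f\colon\Omega\to\mathbb H^n$ its equivariant lift. As in \cite{BC}, $Y_0$ has finite volume.\footnote{This is automatic. By \cite[Theorems 0.4 and 0.5]{CLT}, each of the finitely many ends of $Y_\Omega$ is a cusp whose group is virtually $\mathbb Z^{n-1}$. Since $n-1\geq2$, this group acts on $\mathbb H^n$ as a parabolic group of full rank, and so determines a finite volume end of $Y_0$. Groups of distinct cusps have no commensurable conjugates, so by counting, every end of $Y_0$ arises in this way.} We identify $\Gamma$-invariant objects on $\Omega$ with objects on $Y_\Omega$.

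Fix an affine chart in which $\Omega$ is bounded. For $x\in\Omega$ let $p_x$ be the gauge of $\Omega-x$, so that $x+v/p_x(v)\in\partial\Omega$ for $v\ne0$. The Hilbert metric is
\[
 F_\Omega(x,v)=\tfrac12\big(p_x(v)+p_x(-v)\big).
\]
For the associated distance $d_\Omega$, straight segments are shortest paths and closed balls are compact. The Hilbert volume is the Hausdorff measure of $d_\Omega$. Its density gives each unit ball of $F_\Omega$ the volume of the Euclidean unit ball. We abbreviate $h(F_\Omega)$, the exponential growth rate of the volume of $d_\Omega$-balls, to $h$.

We quote three standard facts from Hilbert geometry.
\begin{itemize}
\item[(F1)] The boundary $\partial\Omega$ is $C^1$ \cite[Theorems 0.4 and 0.15]{CLT}. Consequently $F_\Omega$ is $C^1$ off the zero section, and $d_\Omega(\cdot,z)$ is $C^1$ away from $z$.
\item[(F2)] The closure of every $\Gamma$-orbit in $\overline\Omega$ contains $\partial\Omega$. Indeed, the limit set is all of $\partial\Omega$, and $\Gamma$ acts minimally on it \cite[Corollaire 1.5 and \S4]{CM}.
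\item[(F3)] We have $h\leq n-1$ \cite[Theorem 2]{Tholozan}. The Blaschke metric $A$ is a projectively invariant Riemannian metric on $\Omega$, and $K_n^{-1}|v|_A\leq F_\Omega(x,v)\leq K_n|v|_A$ with $K_n$ depending only on $n$ \cite[Proposition 3.4]{BH}.
\end{itemize}

\begin{definition}\label{def:N}
Let $\lambda(x)=\max\{F_\Omega(x,v):|v|_A=1\}$. The \emph{eccentricity factor} is
\[
 N_\Omega=\sup_{x\in\Omega}\ \lambda(x)^n\,
 \frac{\vol\{v:F_\Omega(x,v)\leq1\}}{\vol\{v:|v|_A\leq 1\}},
\]
where $\vol$ is any Lebesgue measure on $T_x\Omega$.
\end{definition}

We shall work with the continuous Riemannian metric $g=\lambda^2A$. The quantity under the supremum is the density of the $g$-volume with respect to the Hilbert volume. Hence $1\leq N_\Omega\leq K_n^{2n}$, and
\begin{equation}\label{eq:g}
 F_\Omega\leq|\cdot|_g,\qquad \Vol(Y,g)\leq N_\Omega\Vol(Y,F_\Omega)<\infty.
\end{equation}

Choose basepoints $o\in\Omega$ and $o'\in\mathbb H^n$. For $\gamma\in\Gamma$ put
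\[
 \rho_\gamma(x)=\log\cosh d_\Omega(x,\gamma o),\qquad
 b_\gamma(y)=\log\cosh d_{g_0}(y,\gamma o').
\]
Each $\rho_\gamma$ is $1$-Lipschitz for $d_\Omega$. It is $C^1$ on all of $\Omega$, by (F1) and because its differential tends to zero at $\gamma o$. By \eqref{eq:g}, $|d\rho_\gamma|_g\leq1$. For $s>h$ define the $\Gamma$-invariant functions
\[
 P_s=\sum_{\gamma\in\Gamma}e^{-s\rho_\gamma},\qquad
 \mathcal E_s=\frac1{P_s}\sum_{\gamma\in\Gamma}e^{-s\rho_\gamma}\,|d\rho_\gamma|_g^2\leq1 .
\]
Small balls about the points $\gamma o$ are disjoint and have equal volume, so the orbit has exponential growth rate at most $h$. Thus these series, and the termwise derivative of the first, converge locally uniformly. In particular $P_s$ is $C^1$ and $|d\log P_s|_g\leq s$.

Finally, let $B$ be a Busemann function on $\mathbb H^n$, with the sign chosen so that its sublevel sets are horoballs. In the hyperboloid model, $e^B$ and $e^{b_\gamma}$ are restrictions of linear functions $\ell$, and such functions satisfy $\Hess\ell=\ell\, g_0$. Therefore
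\begin{equation}\label{eq:hess}
 \Hess e^B=e^Bg_0,\qquad \Hess b_\gamma=g_0-db_\gamma\otimes db_\gamma .
\end{equation}
Note also that $|\nabla B|=1$ and $|\nabla b_\gamma|<1$.

\section{Geometric lemmas}\label{sec:lemmas}

The first lemma improves the bound $\mathcal E_s\leq 1$, uniformly in $s$, at points where $F_\Omega$ differs from the norm of $g$.

\begin{lemma}\label{lem:strict}
If $F_\Omega(x,\cdot)\neq|\cdot|_g$ on $T_x\Omega$, then $\sup_{h<s\leq h+1}\mathcal E_s(x)<1$.
\end{lemma}

\begin{proof}
Write $F=F_\Omega(x,\cdot)$. Let $c<1$ be the minimum of $F(v)/|v|_g$, attained at $v_0$. The function $F-c|\cdot|_g$ has a minimum at $v_0$, so $|d_{v_0}F|_g=c$. By (F1) there are $\theta<1$ and an open cone $W\subset T_x\Omega\smallsetminus\{0\}$ about $v_0$ such that $|d_vF|_g\leq\theta$ for $v\in W$.

Put $U=(x-W)\cap\overline\Omega$. If $z=x-v\in U\cap\Omega$, then the differential $\alpha$ of $d_\Omega(\cdot,z)$ at $x$ satisfies $\alpha\leq F$ and $\alpha(v)=F(v)$, so $\alpha=d_vF$. It follows that $|d\rho_\gamma|_g\leq\theta$ at $x$ whenever $\gamma o\in U$.

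The set $U$ is open in $\overline\Omega$ and meets $\partial\Omega$. By (F2) and compactness, finitely many translates $\gamma_1^{-1}U,\dots,\gamma_k^{-1}U$ cover $\overline\Omega$. For $h<s\leq h+1$ this gives
\[
 P_s(x)\leq\sum_{j=1}^k\sum_{\gamma o\in U}e^{-s\rho_\gamma(\gamma_jx)}
 \leq M\sum_{\gamma o\in U}e^{-s\rho_\gamma(x)},
\]
where $M=\sum_je^{(h+1)d_\Omega(x,\gamma_jx)}$. Hence $\mathcal E_s(x)\leq1-(1-\theta^2)/M$.
\end{proof}

\begin{lemma}\label{lem:ellipsoid}
If every norm $F_\Omega(x,\cdot)$ is Euclidean, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
By (F1), $F_\Omega$ is the norm of a $C^1$ Riemannian metric. Fix $x$ and write $p_\pm=p_x(\pm v)$. Then
\[
 F_\Omega(x+tv,v)=\frac12\Big(\frac{p_+}{1-tp_+}+\frac{p_-}{1+tp_-}\Big),
\]
whose logarithmic derivative at $t=0$ is $\phi(v):=p_+-p_-$. Lines are geodesics up to parametrization, so the Christoffel symbols at $x$ satisfy $\sum_{j,k}\Gamma^i_{jk}v_jv_k=\phi(v)v_i$. Thus each $q_i=\phi(v)v_i$ is a quadratic form. Since $v_2q_1=v_1q_2$, the polynomial $v_1$ divides $q_1$, and $\phi$ is linear. Therefore $q(v):=p_+p_-=F_\Omega(x,v)^2-\phi(v)^2/4$ is a positive definite quadratic form, and
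\[
 \Omega-x=\{v:(1-p_+)(1+p_-)>0\}=\{v:q(v)+\phi(v)<1\}.\qedhere
\]
\end{proof}

\section{The perturbed natural map and its Jacobian}\label{sec:map}

Fix $s>h$. Let $C\subset Y_0$ be a union of disjoint open horoball neighborhoods of the cusps, so that $Y_0\smallsetminus C$ is compact. The preimage of $C$ in $\mathbb H^n$ is a disjoint union of horoballs. When $\tilde f(x)$ lies in one of them, let $B_x$ be the Busemann function for which that horoball is $\{B_x<0\}$. The assignment $x\mapsto B_x$ is locally constant, and $B_{\gamma x}\circ\gamma=B_x$.

Choose a smooth function $\chi\colon Y_\Omega\to[0,1]$ which vanishes near $f^{-1}(Y_0\smallsetminus C)$ and equals $1$ outside a compact set $K$. Set $r=\chi P_s/P_{s+1}$. Outside $K$,
\begin{equation}\label{eq:r}
 r(x)\geq\cosh d_\Omega(x,\Gamma o),\qquad |d\log(rP_s)|_g\leq3s+1 .
\end{equation}
(If $Y$ is closed, then $C=\emptyset$, $K=Y_\Omega$ and $r=0$.)

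\begin{definition}
For $\delta\in[0,1]$ and $x\in\Omega$, let $\tilde\Phi_\delta(x)$ be the point of $\mathbb H^n$ which minimizes
\[
 \mathcal B_{\delta,x}(y)=\sum_{\gamma\in\Gamma}e^{-s\rho_\gamma(x)}\big(b_\gamma(y)-b_\gamma(o')\big)
 +\delta\, r(x)P_s(x)\,e^{B_x(y)} .
\]
Where $B_x$ is undefined, $r$ vanishes near $x$ and the last term is read as zero.
\end{definition}

\begin{lemma}\label{lem:defined}
The map $(\delta,x)\mapsto\tilde\Phi_\delta(x)$ is well defined, $C^1$, and $\Gamma$-equivariant in $x$.
\end{lemma}

\begin{proof}
The gradients and Hessians of the $b_\gamma$ are uniformly bounded, so the series converges and may be differentiated termwise. By \eqref{eq:hess}, $\mathcal B_{\delta,x}$ has positive definite Hessian. Along a unit speed geodesic ray the derivative of each $b_\gamma$ tends to $1$, so that of the series tends to $P_s(x)>0$. The last term is nonnegative. Thus $\mathcal B_{\delta,x}$ is strictly convex and tends to $+\infty$ along every ray, and so it has a unique minimum. This minimum is the only solution $y$ of
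\begin{equation}\label{eq:critical}
 \sum_{\gamma\in\Gamma}e^{-s\rho_\gamma(x)}\nabla b_\gamma(y)+\tau\nabla B_x(y)=0,
 \qquad \tau=\delta\, r(x)P_s(x)e^{B_x(y)} .
\end{equation}
The left side is equivariant and is $C^1$ in $(\delta,x,y)$. The implicit function theorem finishes the proof.
\end{proof}

We write $\Phi_\delta\colon Y_\Omega\to Y_0$ for the quotient map, and compute its Jacobian with respect to $g$ and $g_0$. The estimate rests on the following form of an inequality from \cite{BCG1}.

\begin{lemma}\label{lem:det}
Let $n\geq3$. Let $m_i\geq0$ be countably many weights with $0<\sum m_i<\infty$, and let $u_i,\alpha_i\in\mathbb R^n$ satisfy $|u_i|\leq1$ and $\sup|\alpha_i|<\infty$. Suppose that $Q$ and $L$ are $n\times n$ matrices, with $Q$ symmetric and positive definite, such that
\[
 Q\geq\sum m_i(I-u_iu_i^T),\qquad QL=\sum m_iu_i\alpha_i^T .
\]
Then
\[
 |\det L|\leq\frac1{(n-1)^n}\left(\frac{\sum m_i|\alpha_i|^2}{\sum m_i}\right)^{n/2}.
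\]
\end{lemma}

\begin{proof}
Normalize so that $\sum m_i=1$, and put $H=\sum m_iu_iu_i^T$ and $G=\sum m_i\alpha_i\alpha_i^T$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\[
 \det Q\,|\det L|\leq\sqrt{\det H\det G}\leq\sqrt{\det H}\,(\tr G/n)^{n/2}.
\]
As $\det Q\geq\det(I-H)$, it suffices to show that the eigenvalues $t_j$ of $H$ satisfy
\begin{equation}\label{eq:scalar}
 \prod(1-t_j)\geq(1-\tfrac1n)^n\prod\sqrt{nt_j}.
\end{equation}
We have $t_j\geq0$ and $\sum t_j\leq1$. After increasing $t_1$ we may assume $\sum t_j=1$.

Let $E_k$ be the $k$th elementary symmetric mean of $nt_1,\dots,nt_n$. Since $E_0=E_1=1$, Newton's inequalities give $E_n\leq E_2^{n-1}\leq E_2^2$; here we use $n\geq3$. So \eqref{eq:scalar} follows if
\[
 \prod(1-t_j)-(1-\tfrac1n)^nE_2
\]
is nonnegative on the simplex. When $t_i+t_j$ and the other coordinates are fixed, this expression is an affine function of $t_it_j$. If a minimizer has $0<t_i<t_j$, that affine function must be constant, and we can move $t_i$ to zero. Hence some minimizer has $k$ coordinates equal to $1/k$ and the rest zero. The value there is $(1-\frac1k)^k-(1-\frac1k)(1-\frac1n)^{n-1}$. It vanishes for $k=1$, and is nonnegative for $2\leq k\leq n$ because $(1-\frac1k)^{k-1}$ decreases with $k$.
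\end{proof}

\begin{proposition}\label{prop:jacobian}
The function $(\delta,x)\mapsto|\Jac\Phi_\delta(x)|$ is continuous and bounded on $[0,1]\times Y_\Omega$, and
\[
 |\Jac\Phi_0|\leq\Big(\frac s{n-1}\Big)^n\mathcal E_s^{n/2}.
\]
\end{proposition}

\begin{proof}
Continuity, and hence boundedness on $[0,1]\times K$, follows from Lemma \ref{lem:defined}. Now suppose that $\delta=0$ or that $x\in\Omega$ projects outside $K$. In orthonormal bases at $x$ and at $\tilde\Phi_\delta(x)$, put
\[
 (m_\gamma,u_\gamma,\alpha_\gamma)=(e^{-s\rho_\gamma},\ \nabla b_\gamma,\ s\,d\rho_\gamma).
\]
If $\delta>0$, add one more index $*$, with
\[
 (m_*,u_*,\alpha_*)=(\tau,\ \nabla B_x,\ -d\log(rP_s)).
\]
Differentiating \eqref{eq:critical} and using \eqref{eq:hess}, we find
\[
 Q\,D\tilde\Phi_\delta=\sum_im_iu_i\alpha_i^T,\qquad
 Q=\sum_{\gamma\in\Gamma}m_\gamma(I-u_\gamma u_\gamma^T)+\tau I .
\]
Since $I\geq I-u_*u_*^T$, Lemma \ref{lem:det} applies. For $\delta=0$ it gives the stated inequality. Outside $K$ every $|\alpha_i|$ is at most $3s+1$ by \eqref{eq:r}, so there $|\Jac\Phi_\delta|\leq\big(\frac{3s+1}{n-1}\big)^n$ for all $\delta$.
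\end{proof}

\section{The perturbed natural map is proper}\label{sec:proper}

\begin{proposition}\label{prop:proper}
For $\delta>0$, the map $\Phi_\delta$ is properly homotopic to $f$. In particular it is onto.
\end{proposition}

\begin{proof}
Let $x\in\Omega$ project outside $K$. The sum over $\Gamma$ in \eqref{eq:critical} has norm at most $P_s(x)$, so $\tau\leq P_s(x)$. In other words,
\[
 B_x(\tilde\Phi_\delta(x))\leq-\log(\delta r(x)).
\]
Let $\tilde\Psi_t$ be the geodesic homotopy from $\tilde f$ to $\tilde\Phi_\delta$. It is equivariant and descends to a homotopy $\Psi_t$. By convexity of $B_x$,
\[
 B_x(\tilde\Psi_t(x))\leq\max\big\{B_x(\tilde f(x)),\,-\log(\delta r(x))\big\}.
\]
As the projection of $x$ leaves compact subsets of $Y_\Omega$, the right side tends to $-\infty$, by properness of $f$ and \eqref{eq:r}. A point $y$ with $B_x(y)<0$ projects to a point at distance $-B_x(y)$ from $Y_0\smallsetminus C$. Hence $\Psi\colon[0,1]\times Y_\Omega\to Y_0$ is proper.

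The mod $2$ degree is invariant under proper homotopy, and $f$ is a homeomorphism. So $\Phi_\delta$ has nonzero mod $2$ degree and is onto.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s>h$. For $\delta>0$ the $C^1$ map $\Phi_\delta$ is onto, so the area formula gives
\[
 \Vol(Y,g_0)\leq\int_{Y_\Omega}|\Jac\Phi_\delta|\,d\vol_g .
\]
Since $\Vol(Y,g)<\infty$, Proposition \ref{prop:jacobian} lets us send $\delta$ to $0$ by dominated convergence. We obtain
\begin{equation}\label{eq:main}
 (n-1)^n\Vol(Y,g_0)\leq s^n\int_{Y_\Omega}\mathcal E_s^{n/2}\,d\vol_g .
\end{equation}
Put $\mathcal E=\limsup_{k\to\infty}\mathcal E_{h+1/k}\leq1$. Applying Fatou's lemma to $1-\mathcal E_{h+1/k}^{n/2}$ in \eqref{eq:main}, and then using \eqref{eq:g}, we get
\begin{align*}
 (n-1)^n\Vol(Y,g_0)&\leq h^n\int_{Y_\Omega}\mathcal E^{n/2}\,d\vol_g\\
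 &\leq h^n\Vol(Y,g)\leq N_\Omega h^n\Vol(Y,F_\Omega).
\end{align*}
This is the inequality of the theorem.

Suppose equality holds. Then $h>0$ and $\mathcal E=1$ almost everywhere. By Lemma \ref{lem:strict}, $F_\Omega(x,\cdot)=|\cdot|_g$ for almost every $x$, and so for every $x$ by continuity. By Lemma \ref{lem:ellipsoid}, $\Omega$ is an ellipsoid, and $F_\Omega$ is the hyperbolic metric of the Klein model. Thus $Y_\Omega$ and $Y_0$ are homeomorphic complete hyperbolic manifolds of finite volume and dimension at least three. They are isometric by Mostow--Prasad rigidity \cite{Mostow,Prasad}.

Conversely, suppose that $Y_\Omega$ and $Y_0$ are isometric. Then their volumes and entropies agree. The tangent cones $(T_x\Omega,F_\Omega)$ are Euclidean, so $\Omega$ is an ellipsoid by Lemma \ref{lem:ellipsoid}. The Hilbert and Blaschke metrics are then both Riemannian and invariant under $\mathrm{PO}(n,1)$, hence proportional. Therefore $N_\Omega=1$ and equality holds.
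\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Insert the bounds $h\leq n-1$ and $N_\Omega\leq K_n^{2n}$ into Theorem \ref{thm:main}. This gives the claim with $\mathcal D=K_n^{-2n}$.
\end{proof}

\end{document}
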